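# Finite Kripke Models of Continuous Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric model checking replaces a polyhedral model of the spatial logic SLCS by a finite Kripke model satisfying the same formulas. We make this correspondence exact. After characterising the maps onto finite posets that preserve SLCS, we determine which posets arise from a given compact connected piecewise linear manifold of dimension at least three. For a convex polyhedron, they are the posets that satisfy the local conditions known from the basic modal language and for which a certain fundamental group is finite. The order of this group is the least number of connected pieces into which the regions of a model must split. The criterion fails in dimension two. Finally, we show that the SLCS logic of a polyhedron is decidable if its dimension is at most one, and is not recursively axiomatisable otherwise.

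## 1. Introduction and Related Work

Spatial model checking verifies properties of points in a space, such as "an exit can be reached from here without crossing a dangerous area". Bezhanishvili, Ciancia, Gabelaia, Grilletti, Latella and Massink [BCG+22] extended the method to continuous space. They interpret the logic SLCS, which adds a reachability modality $\gamma$ to topological modal logic, on polyhedra. Their main result [BCG+22, Theorem 4.4] states that a polyhedral model satisfies the same formulas as the finite Kripke model formed by the cells of a triangulation. Later work studied bisimilarity on these finite models [CGL+23] and, for a weaker logic, their minimisation [BBC+26].

In applications the space is fixed in advance, for instance as a solid or as a box containing a scene. Which finite Kripke models can then occur? Two partial converses to the theorem are known.

The first keeps reachability and gives up control of the space. Every finite poset model is equivalent to a model on *some* polyhedron, its nerve, and the logic of all polyhedra is finitely axiomatisable and decidable [BBC+24]. The second keeps the space convex and gives up reachability. The finite frames of the logic of convex polyhedra are then described by two local conditions [ABGM23].

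We treat reachability on a prescribed space, where a global obstruction appears. To a poset $F$ we attach a group $G(F)$, the fundamental group of its top three levels. A connected poset underlies a Kripke model of the $d$-dimensional cube, $d\ge3$, exactly when it satisfies the local conditions, has height at most $d$, and has finite $G(F)$.

The contributions of this paper are the following:

- a necessary and sufficient condition for a map from a topological space to a finite poset to preserve SLCS, which contains [BCG+22, Theorem 4.4] (Theorem 3.2);
- our main result, a characterisation of the finite Kripke models of every compact connected piecewise linear (PL) manifold of dimension at least three, with the optimal number of components per region (Theorem 4.3);
- its explicit group-theoretic form for convex polyhedra and for solids in $\mathbb R^3$, and counterexamples to that form in dimension two and on the 3-torus (Corollaries 4.4 and 4.5, Proposition 4.7);
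- a decidability dichotomy for the logics of all individual polyhedra (Theorem 5.1).

**Further related work.** The condition in Theorem 3.2 adapts the up-down morphisms of [BBC+24] and is close to the path-morphisms of [GF26]. The latter paper proves that the reachability logics of all topological spaces and of all metric spaces are decidable.

Theorem 4.3 has a classical counterpart. Smale [Sma57] related open maps to subgroups of finite index in the fundamental group. Walsh [Wal75, Wal76] proved that a map from a compact connected PL manifold of dimension at least three to a compact connected polyhedron is homotopic to an open surjection exactly when its image in $\pi_1$ has finite index. His maps need not be piecewise linear, and that restriction changes both the local conditions and the group (Example 4.6). Our proof borrows Stallings' folding argument [Sta83] and Fox's completion of a covering [Fox57]. Our thin maps follow the allowability condition of intersection homology [GM80].

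Kontchakov et al. [KNPZ13] proved undecidability over Euclidean polyhedra for languages with a predicate "this region is connected". SLCS cannot express that predicate, since truth-preserving maps may have disconnected fibres. Our reduction uses the word problem for groups.

**Outline.** Section 2 fixes notation. Section 3 describes the maps that preserve SLCS. Section 4 presents the main theorem, and Section 5 treats decidability. Section 6 concludes. All proofs are in Appendix A.

## 2. Background

Posets are finite and non-empty, and their open sets are the upsets. We write ${\uparrow}w=\{u\mid u\ge w\}$ and ${\Uparrow}w=\{u\mid u>w\}$. The *depth* of $w$ is the largest $k$ for which there is a chain $w=w_0<\dots<w_k$. The *height* of $F$ is the largest depth. We let $F_k$ be the upset of elements of depth at most $k$.

The order complex $|F|$ has the chains of $F$ as simplexes. Sending a point to the largest element of its supporting chain is a weak homotopy equivalence $|F|\to F$ [McC66]. Each ${\uparrow}w$ is contractible.

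Polyhedra are compact and non-empty. A *cell* of a triangulation is the relative interior of a simplex. A map $f$ from a polyhedron to a poset is *polyhedral* if it is constant on the cells of some triangulation, which we call *adapted* to $f$. By an *open map* we mean a continuous open map. Thus a continuous $f$ is open exactly when each $x$ lies in the closure of $f^{-1}(u)$ for all $u\ge f(x)$.

Manifolds may have boundary. We use the following standard facts of PL topology [RS72].

**(GP)** If $W$ is a connected PL manifold and $Z$ is a closed PL subset of codimension at least 2, then $W\setminus Z$ is connected and $\pi_1(W\setminus Z)\to\pi_1(W)$ is onto. In codimension at least 3 it is an isomorphism.

**(RN)** Let $L$ be a full subcomplex of a triangulated manifold $M$. Let $t$ be the function, affine on simplexes, that is 1 on the vertices of $L$ and 0 on the other vertices. Put $N=\{t\ge\frac12\}$ and $S=\{t=\frac12\}$. Then $\{0<t<1\}$ is homeomorphic to $S\times(0,1)$, with second coordinate $t$ and with each line $\{s\}\times(0,1)$ inside one cell. Hence $M\setminus L$ can be deformed homeomorphically onto $M\setminus N$, each point staying in its cell. If $L$ is an arc in the interior of $M$, then $N$ is a PL ball with boundary $S$. If $L=\partial M$, then $N$ is a collar.

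## 3. Interpreting SLCS through Finite Quotients

Formulas are given by $\phi::=\top\mid p\mid\neg\phi\mid\phi\land\phi\mid\Box\phi\mid\gamma(\phi,\phi)$, where $p$ ranges over a countable set of letters. A *topological model* is a space with a valuation of finitely many letters. The modality $\Box$ denotes interior. The formula $\gamma(\phi,\psi)$ holds at $x$ if some path $\pi$ has $\pi(0)=x$, satisfies $\phi$ on $(0,1)$ and satisfies $\psi$ at $1$. We write $\mathsf A\phi$ for $\neg\gamma(\top,\neg\phi)$, which says that $\phi$ holds throughout the current path component.

A model on a polyhedron $P$ is *polyhedral* if all letters denote unions of cells of one triangulation. Unless stated otherwise, satisfiability on $P$ and the *logic of $P$* refer to polyhedral models.

On a poset, paths may be replaced by *$\pm$-paths* [BBC+24, Lemma 3.6]. These are sequences $w_0,\dots,w_k$ with $k\ge2$, consecutive terms comparable, $w_0\le w_1$ and $w_{k-1}\ge w_k$. So the topological semantics agrees with the Kripke semantics of [BCG+22].

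**Definition 3.1.** A map $f$ from a topological space to a poset is *faithful* if it is continuous and, whenever $f(x)\le u\ge v$, there is a path $\pi$ with $\pi(0)=x$, $f(\pi((0,1)))=\{u\}$ and $f(\pi(1))=v$.

Faithful maps are open (take $u=v$). A faithful map into a connected poset is onto.

**Theorem 3.2.** *A map $f:X\to F$ is faithful if and only if, for every valuation $V$ on $F$, every formula $\phi$ and every $x\in X$,*
$$\langle X,f^{-1}V\rangle,x\models\phi\iff\langle F,V\rangle,f(x)\models\phi .$$

The map sending a point of a triangulated polyhedron to its cell is faithful: the required path consists of two segments meeting at the barycentre of $u$. This case is [BCG+22, Theorem 4.4]. Theorem 3.2 also tells which open maps to a finite poset preserve reachability, a question raised in the conclusions of that paper.

**Definition 3.3.** A connected poset $F$ is *realisable* on a connected polyhedron $P$ if there is a faithful polyhedral map $P\to F$.

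The next proposition shows that the realisable posets describe both the minimal Kripke models of $P$ and its logic.

**Proposition 3.4.** *Let $P$ be a connected polyhedron and $F$ a connected poset.*

1. *In a polyhedral model on $P$, the classes of logical equivalence form a poset under the relation "$C$ lies in the closure of $C'$". The quotient map is faithful and polyhedral. We call the quotient the minimal model.*
2. *A model on $F$ without distinct equivalent elements is the minimal model of some polyhedral model on $P$ if and only if $F$ is realisable on $P$.*
3. *A formula is satisfiable on $P$ if and only if it is satisfiable on a poset realisable on $P$. Moreover, there is a formula $\chi_F$, depending only on $F$, that is satisfiable on $P$ if and only if $F$ is realisable on $P$.*

## 4. The Kripke Models of a Manifold

In this section $M$ is a compact connected PL manifold of dimension $d\ge3$, and $F$ is a connected poset.

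**Definition 4.1.** $F$ is *$d$-admissible* if it has height at most $d$ and, for each non-maximal $w$, the set ${\Uparrow}w$ is connected or consists of two maximal elements. In that case $F_2$ is connected (Lemma A.2), and the *gallery group* of $F$ is $G(F)=\pi_1(F_2)$.

The admissibility conditions are those of [ABGM23]. The group has a simple presentation. Take the fundamental group of the graph $|F_1|$ and, for each $u$ of depth 2, kill the loops lying in ${\Uparrow}u$.

**Definition 4.2.** A continuous polyhedral map $g:M\to F$ is *thin* if $\dim g^{-1}(w)\le d-\operatorname{depth}(w)$ for all $w$ in its image. Put $M_k=g^{-1}(F_k)$. By (GP), $\pi_1(M_2)\cong\pi_1(M)$, so $g$ induces a homomorphism $\pi_1(M)\to G(F)$. The *index* of $g$ is the index of the image of this homomorphism.

A thin map need be neither open nor onto. For example, a constant map to a maximal element is thin.

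**Theorem 4.3.** *For every integer $n\ge1$, the following are equivalent:*

(a) *there is a faithful polyhedral map $M\to F$ all of whose fibres have at most $n$ components;*

(b) *$F$ is $d$-admissible and there is a thin map $M\to F$ of index at most $n$.*

*In particular, $F$ is realisable on $M$ if and only if it is $d$-admissible and some thin map has finite index.*

Necessity comes from lifting paths. For sufficiency, we pass to a finite branched cover of $F$ to make the index 1, and replace the thin map by an open one. We then insert small pieces that represent the relations of the gallery group. These allow us to connect the fibres over maximal elements by tubes. Finally, we connect the other fibres by contracting arcs.

**Corollary 4.4.** *Let $M$ be simply connected, for example a convex polyhedron or a sphere. Then $F$ is realisable on $M$ if and only if $F$ is $d$-admissible and $G(F)$ is finite. The least possible $n$ is the order of $G(F)$. The logic of $M$ is the logic of the connected $d$-admissible posets with trivial gallery group.*

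**Corollary 4.5.** *Let $F$ be $d$-admissible.*

1. *Suppose that a continuous map from $M$ to a polyhedron of dimension at most 2 induces an isomorphism of fundamental groups. Then $F$ is realisable on $M$ if and only if some homomorphism $\pi_1(M)\to G(F)$ has image of finite index.*
2. *If $F$ has height at most 2, it is realisable on $M$ if and only if some continuous map $M\to F$ has image of finite index in $\pi_1(F)$.*
3. *Homotopy equivalent $d$-manifolds realise the same posets, and so have the same logic.*
4. *$M$ has the logic of the $d$-cube if and only if $\pi_1(M)$ is finite.*

A 3-manifold with non-empty boundary collapses to a 2-complex. So item 1 covers all compact connected 3-dimensional submanifolds of $\mathbb R^3$.

For a connected simplicial complex $Y$ of dimension at most 2, let $Y^{op}$ be the set of its non-empty simplexes under reverse inclusion. This poset is 2-admissible, and $G(Y^{op})=\pi_1(Y)$.

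**Example 4.6.** Let $Y$ be the boundary of a triangle. Then $Y^{op}$ describes three colours that meet pairwise along walls, with no triple points. Parallel slabs give an open map from the cube onto $Y^{op}$. But $G(Y^{op})=\mathbb Z$, so no such colouring of the cube lets every piece touch both other colours. On a solid torus this is possible.

Now let $Y$ be a triangulated torus, and let $F$ be $Y^{op}$ with a least element added. Then $F$ is contractible and 3-admissible, and it is an open polyhedral image of the 3-cube (Lemma A.3). Yet $G(F)=\mathbb Z^2$, so $F$ is realisable on no convex polyhedron. The relevant group is therefore not $\pi_1(F)$.

One might hope that the criterion of Corollary 4.5(1) holds for all manifolds. It does not.

**Proposition 4.7.**

1. *Some 2-admissible poset with trivial gallery group is realisable on neither the square nor the 2-sphere.*
2. *Some 3-admissible poset with gallery group $\mathbb Z^3$ is not realisable on the 3-torus.*

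Thus Theorem 4.3 needs $d\ge3$, and its thin maps cannot in general be replaced by homomorphisms.

## 5. The Logic of a Polyhedron

Corollary 4.4 shows that realisability on the $d$-cube is undecidable for $d\ge3$. Indeed, $Y^{op}$ is realisable exactly when $\pi_1(Y)$ is finite, and finiteness of finitely presented groups is undecidable by the Adian–Rabin theorem [LS77]. For formulas, a separate argument covers every polyhedron.

**Theorem 5.1.** *Let $P$ be a polyhedron.*

1. *If $\dim P\le1$, satisfiability on $P$ is decidable.*
2. *If $\dim P\ge2$, satisfiability on $P$ is $\Sigma^0_1$-complete, already for a finite set of letters depending on $P$. Hence the logic of $P$ is not recursively axiomatisable.*

*The lower bound also holds for arbitrary valuations on $P$, and for satisfiability in the class of all convex polyhedra.*

So the finite axiomatisation of [ABGM23] has no analogue in the language with reachability.

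## 6. Conclusions and Future Work

We have determined the finite Kripke models of all compact connected PL manifolds of dimension at least three, and the polyhedra whose SLCS logic is decidable.

The classification of Kripke models does not cover surfaces, where Proposition 4.7 exhibits an additional planarity obstruction, or polyhedra that are not manifolds. In particular, we do not know whether realisability of a poset on the square is decidable, although satisfiability of a formula on the square is not.

## Appendix A. Additional Lemmas and Proofs

In Lemmas A.1–A.7, $M$ and $F$ are as in Section 4.

**Lemma A.1.** *Every open polyhedral map $f:M\to F$ is thin. If $f$ is onto, then $F$ is $d$-admissible. If $f$ is faithful and $a$ is maximal, then the index of $f$ is at most the number of components of $f^{-1}(a)$.*

*Proof.* Fix an adapted triangulation. By openness, a chain $f(\sigma)<w_1<\dots<w_k$ lifts to a chain of simplexes starting at $\sigma$, so $\dim\sigma\le d-k$. This gives thinness and, if $f$ is onto, the bound on the height.

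Let $f$ be onto and $w$ non-maximal. Choose $\sigma$ of largest dimension with value $w$. The values of the proper cofaces of $\sigma$ form exactly ${\Uparrow}w$. If $\dim\sigma=d-1$, there are one or two such cofaces, and their values are maximal. If $\dim\sigma\le d-2$, the link of $\sigma$ is connected, and so is ${\Uparrow}w$.

Let $f$ be faithful and $f(x_0)=a$. Represent $\omega\in G(F)$ by a closed sequence of successively comparable elements of $F_2$. Lifting it step by step gives a path in $M_2$ from $x_0$ to $f^{-1}(a)$ whose image represents $\omega$. If the paths for $\omega$ and $\omega'$ end in the same component of $f^{-1}(a)$, then $\omega\omega'^{-1}$ is the image of a loop in $M_2$. The bound follows. ∎

In Lemmas A.2–A.7, $F$ is $d$-admissible. A *gallery* is a sequence $a_0,e_1,a_1,\dots,e_k,a_k$ in which the $a_i$ are maximal and ${\Uparrow}e_i=\{a_{i-1},a_i\}$, where $a_{i-1}=a_i$ is allowed. In the graph $|F_1|$, each element of depth 1 has one or two neighbours. So every path in $F_1$ between maximal elements is homotopic to a gallery.

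**Lemma A.2.**

1. *If $U$ is a connected upset of $F$, then $U\cap F_1$ and $U\cap F_2$ are connected.*
2. *For maximal $a$, the map $\pi_1(F_1,a)\to\pi_1(F_2,a)$ is onto. Its kernel is generated by the classes $\omega r\omega^{-1}$, where $\omega$ is a gallery from $a$ and $r$ is a closed gallery whose set of elements is ${\Uparrow}u$ for some $u$ of depth 2.*

*Proof.* (1) Delete the elements of depth at least 2 from $U$ in order of decreasing depth. When $w$ is deleted, it is minimal among the remaining elements and ${\Uparrow}w$ is connected. So connectedness is preserved.

(2) The complex $|F_2|$ is $|F_1|$ with a cone attached along each connected subgraph $|{\Uparrow}u|$, for $u$ of depth 2. Apply van Kampen's theorem. A closed gallery in ${\Uparrow}u$ can be made to visit all of ${\Uparrow}u$ by adding detours that are then retraced. ∎

A *$k$-island at* a maximal element $a$ is an open polyhedral map from a PL $k$-ball to $F$ that equals $a$ near the boundary. Suppose that an open polyhedral map on a $k$-manifold has value $a$ on a $k$-cell. We can then *insert* the island on a small ball inside that cell. The new map is open, and its image is the union of the two images. We use two constructions.

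- *Bubbles.* If ${\Uparrow}e=\{a,b\}$ with $a,b$ maximal, assign $b$ to the interior of an inner ball, $e$ to its boundary and $a$ to its exterior. Bubbles can be nested along any gallery.
- *Suspension.* Let $j$ be a $k$-island at $a$, defined on a simplex $B$, with ${\Uparrow}w\subseteq\operatorname{im}j\subseteq{\uparrow}w$. Form a bipyramid over $B$. Assign $w$ to its two poles, and $j(x)$ to every other point of a segment from a pole to $x\in B$. Extend by $a$ to a larger ball. Away from the poles this map is locally a product with $j$, or constant. Small neighbourhoods of the poles have image ${\uparrow}w$. So it is a $(k+1)$-island at $a$ with image ${\uparrow}w$.

**Lemma A.3.** *Let $k\ge1$, let $U$ be a connected upset of height at most $k$, and let $a\in U$ be maximal. There is a $k$-island at $a$ with image $U$.*

*Proof.* Use induction on $k$. By Lemma A.2(1), nested bubbles give an island with image $U\cap F_1$. Let $w\in U$ have depth at least 2, and choose a maximal $b>w$. By induction there is a $(k-1)$-island at $b$ with image ${\Uparrow}w$. Suspend it with poles $w$ and insert the result in a cell with value $b$. Do this for every such $w$. ∎

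A *block structure* $Y$ on $M$ is a finite family of PL balls, called blocks, whose interiors partition $M$ and whose boundaries are unions of blocks. A *marking* is a map $\lambda:Y\to F$ such that
$$D'\subseteq D\implies\lambda(D')\ge\lambda(D),\qquad\operatorname{depth}\lambda(D)\le\max(2,\dim D).$$
A continuous map $c$ on the 2-skeleton $Y^2$ is *carried* by $\lambda$ if $c(D)\subseteq{\uparrow}\lambda(D)$ for all blocks $D\subseteq Y^2$. Such maps take values in $F_2$, and they exist by the next lemma. Any two are homotopic in $F_2$, by induction over the blocks, since the sets ${\uparrow}\lambda(D)$ are contractible. The *index* of $\lambda$ is the index of the image of $\pi_1(Y^2)\cong\pi_1(M)$ in $G(F)$ under a carried map.

**Lemma A.4.** *For every marking $\lambda$ there is an open polyhedral map $h:M\to F$ with $h(D)\subseteq{\uparrow}\lambda(D)$ for all blocks $D$, such that*

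$(*)$ *each point of $\partial M$ is a limit of interior points of $M$ with the same value.*

*In particular, $h$ is thin and has the same index as $\lambda$.*

*Proof.* We define $h$ by induction on dimension, so that its restriction to each block is open. Let $D$ be a $k$-block and $w=\lambda(D)$.

If $k=0$, choose a maximal element above $w$. If $k=1$, Lemma A.2(1) gives a gallery in ${\uparrow}w$ between the values at the endpoints. Lay it out along $D$, using intervals for the $a_i$ and single points for the $e_i$.

Let $k\ge2$. On $\partial D$, the map $h$ is open and takes values in ${\uparrow}w$. Identify $D$ with a simplex, and extend $h$ as a cone whose apex $z$ has value $w$. The extension is continuous, and it is open except possibly at $z$. If $w$ is maximal, we are done.

Otherwise, choose a small $(k-1)$-simplex $B$ inside a $(k-1)$-cell of $\partial D$. Its value $a$ is maximal. Since $\operatorname{depth}w\le k$, Lemma A.3 gives a $(k-1)$-island $j$ at $a$ with ${\Uparrow}w\subseteq\operatorname{im}j\subseteq{\uparrow}w$. Here we take $U={\uparrow}w$ if $w$ has depth 1, and $U={\Uparrow}w$ otherwise. Place $j$ on the middle cross-section of the cone from $z$ to $B$. Suspend it inside that cone, with one pole at $z$ and the other between the cross-section and $B$. The map is now open at $z$ too.

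A map that is open on each block is open on $M$. Near the boundary of each $d$-block, $h$ is constant along cone lines, which gives $(*)$. The last assertion follows from Lemma A.1 and the fact that $h|Y^2$ is carried by $\lambda$. ∎

**Lemma A.5.** *There is a marking of index $n$ in each of the following cases:*

1. *there is a thin map $g:M\to F$ of index $n$;*
2. *there is a continuous map $M\to F_2$ whose image in $G(F)$ has index $n$.*

*Proof.* (1) If $\partial M\ne\emptyset$, apply (RN) to $L=\partial M$ in an adapted triangulation, and replace $M$ by the PL homeomorphic manifold $\{t\le\frac12\}$. The index is unchanged. The new boundary meets cells in codimension one. Hence each $g^{-1}(w)$ meets it in dimension at most $d-1-\operatorname{depth}w$.

Now take the dual blocks of an adapted triangulation. Each simplex $\sigma$ has a dual block of dimension $d-\dim\sigma$. If $\sigma\subseteq\partial M$, it also has a dual block in $\partial M$, of dimension $d-1-\dim\sigma$. Mark these blocks by $g(\sigma)$. Their subblocks are dual to cofaces of $\sigma$, so continuity and the dimension bounds show that this is a marking. The blocks dual to $\sigma$ lie in the open star of $\sigma$, so $g|Y^2$ is carried by the marking.

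(2) Up to homotopy, the map factors through a simplicial map from a triangulation of $M$ to $|F_2|$. Mark each simplex by the least element of its image chain. The composite map to $F_2$ is carried by this marking. ∎

**Lemma A.6.** *Let $\lambda$ be a marking of finite index $n$. There are a connected $d$-admissible poset $\hat F$, a faithful map $\rho:\hat F\to F$ whose fibres have at most $n$ elements, and a marking of index 1 with values in $\hat F$.*

*Proof.* Let $c$ be carried by $\lambda$. Let $p:E\to F_2$ be the connected $n$-sheeted covering that corresponds to the image of $\pi_1(Y^2)$. Then $c$ lifts to a map $\tilde c:Y^2\to E$ that is onto on fundamental groups.

The sets $U_w={\uparrow}w\cap F_2$ are connected by Lemma A.2. Let $\hat F$ consist of the pairs $(w,C)$, where $C$ is a component of $p^{-1}(U_w)$. Order them by
$$(w,C)\le(w',C')\iff w\le w'\text{ and }C'\subseteq C,$$
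and put $\rho(w,C)=w$. The map $\rho$ is strictly monotone, and its fibres have at most $n$ elements.

Each $C$ maps onto $U_w$. So for $w'\ge w$, some component of $p^{-1}(U_{w'})$ lies in $C$. For $w'\le w$, some component of $p^{-1}(U_{w'})$ contains $C$. Thus upward and downward steps lift, and $\rho$ is faithful and preserves depth.

If $w\in F_2$, then $U_w={\uparrow}w$ is contractible and hence evenly covered. Therefore ${\uparrow}(w,C)\cong{\uparrow}w$, and $\hat F_2$ is identified with $E$. If $w\notin F_2$, then ${\Uparrow}(w,C)$ contains the connected set $C$, and each of its elements lies below an element of $C$. So it is connected. Likewise $\hat F$ is connected, because $E$ is. Hence $\hat F$ is $d$-admissible.

For a block $D$, the connected set $\tilde c(D\cap Y^2)$ lies in one component $C_D$ of $p^{-1}(U_{\lambda(D)})$. The map $D\mapsto(\lambda(D),C_D)$ is a marking that carries $\tilde c$, so it has index 1. ∎

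**Lemma A.7.** *Suppose that there is an open polyhedral map $f:M\to F$ of index 1 satisfying $(*)$. Then there is a faithful polyhedral map $M\to F$ with connected fibres.*

*Proof.* We modify $f$ finitely many times, keeping it open and polyhedral. Each modification takes place in a compact subset of the interior of $M$, so $(*)$ persists. A *chamber* is a component of a fibre over a maximal element. Call $f$ *full* if it is onto and $\pi_1(M_1)\to\pi_1(F_1)$ is onto.

*Step 1: making $f$ full.* Choose a base point $x_0$ in a chamber over $a$. Let $H$ be the image of $\pi_1(M_1,x_0)$ in $\pi_1(F_1,a)$. By (GP), $\pi_1(M_1)\to\pi_1(M_2)$ is onto, so $H$ maps onto $G(F)$. The group $\pi_1(F_1,a)$ is finitely generated. It is therefore generated by $H$ and finitely many of the classes $\omega r\omega^{-1}$ of Lemma A.2(2).

Consider one such class, with $r$ covering ${\Uparrow}u$. Laying out $r$ on an interval gives a 1-island with image ${\Uparrow}u$. Suspend it $d-1$ times with poles $u$. The resulting $d$-island contains a loop with values in $F_1$ that represents $r$: follow the original interval and return outside the first bipyramid. In the chamber of $x_0$, insert nested bubbles along $\omega$, and insert this island at their centre. Now $\omega r\omega^{-1}\in H$.

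Insertions do not decrease $H$, because loops can be pushed off a small ball. After treating all the chosen classes, we have $H=\pi_1(F_1,a)$. Finally, insert an island with image $F$, given by Lemma A.3.

*Step 2: connecting the fibres over maximal elements.* Suppose that $f$ is full and that two distinct chambers have the same value. We construct a full map with fewer chambers.

Fix an adapted triangulation. A *route* is a sequence $A_0,e_1,A_1,\dots,e_k,A_k$, where the $A_i$ are chambers, $e_i$ is non-maximal, and some $(d-1)$-cell with value $e_i$ has its two adjacent $d$-cells in $A_{i-1}$ and $A_i$. By openness, the values along a route form a gallery.

Join the two chambers by a path in $M_1$. Since $f$ is full, we can append a loop so that the image of the path is null-homotopic in $F_1$. Move the path into the interior of $M$, off the $(d-2)$-skeleton and transverse to the $(d-1)$-cells. This gives a route between distinct chambers whose gallery is closed and null-homotopic. Take a shortest route with this property.

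Its gallery backtracks in the graph $|F_1|$, so one of two cases occurs.

- For some $i$ we have $f(A_{i-1})=f(A_i)$. Put $A=A_{i-1}$ and $A'=A_i$.
- There is no such $i$, and $e_i=e_{i+1}$ for some $i$. Then $f(A_{i-1})=f(A_{i+1})$. Put $A=A_{i-1}$ and $A'=A_{i+1}$.

In both cases $A\ne A'$, since otherwise the route could be shortened. Put $e=e_i$ and $b=f(A)=f(A')$. The route provides a PL arc $\alpha$ from $A$ to $A'$ that lies in $f^{-1}({\uparrow}e)$ and in the interior of $M$.

Subdivide so that $\alpha$ is a full subcomplex, and take $N$ and $S$ from (RN). Then $N\subseteq f^{-1}({\uparrow}e)$. Define
$$f'(x)=\begin{cases}b&\text{if }x\in N\setminus S,\\ e&\text{if }x\in S\text{ and }f(x)\ne b,\\ f(x)&\text{otherwise.}\end{cases}$$

Continuity and openness need checking only on $S$. Near a point of $S$ with value $b$, the map $f'$ is constant. A point of $S$ with new value $e$ has a neighbourhood mapped into ${\uparrow}e$, and it is a limit of points of $N\setminus S$, which have value $b$. Suppose that $e$ has a second successor $c$. Then that point lies in the closure of $f^{-1}(c)$ and so, by the product structure in (RN), in the closure of $f^{-1}(c)\setminus N$. Hence $f'$ is open.

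The connected set $N\setminus S$ merges $A$ and $A'$. Each chamber $C$ over $c$ becomes $C\setminus N\cong C\setminus\alpha$. This set is non-empty and connected by (GP), because $d\ge3$. Chambers over other elements are unchanged. So the number of chambers decreases.

The fibres that meet $N$ have dimension at least $d-1\ge2$, so they retain points outside $N$, and $f'$ is onto. The set $M_1$ is unchanged. By (GP) and (RN), $\pi_1(M_1\setminus N)\to\pi_1(M_1)$ is onto, and $f'=f$ on $M_1\setminus N$. Hence $f'$ is full. Repeating this construction, we reach an open surjection whose fibres over maximal elements are connected.

*Step 3: connecting the other fibres.* Suppose that $x$ and $x'$ lie in different components of $f^{-1}(u)$. By $(*)$, we may take them in the interior of $M$. Choose a maximal $a>u$. Both points lie in the closure of the connected open set $f^{-1}(a)$. So they are joined by a PL arc $\alpha$ in the interior of $M$ whose inner points have value $a$.

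Take $N$ and $S$ for $\alpha$ from (RN). The ball $N$ is PL homeomorphic to the cone on $S$, by a map fixing $S$. Define $f'$ on $N$ as the cone on $f|S$ whose apex $z$ has value $u$, and put $f'=f$ elsewhere.

By (RN), there is a continuous map $q:M\to M$ that collapses $\alpha$ to $z$ and restricts to a homeomorphism $M\setminus\alpha\to M\setminus\{z\}$. It satisfies $f'q=f$ except at the inner points of $\alpha$. So $f'$ is open away from $z$.

Every cell meeting $S$ has a face in $\alpha$, so $f(S)\subseteq{\uparrow}u$. For each $v>u$, the point $x$ is a vertex of a simplex with value $v$ that is not contained in $\alpha$. (For $v=a$, take a $d$-simplex.) The cell of that simplex meets $S$. Thus small neighbourhoods of $z$ have image ${\uparrow}u$, and $f'$ is open at $z$.

The new fibre over $a$ is homeomorphic to $f^{-1}(a)\setminus\alpha$, which is connected by (GP). Every other new fibre is the image of the old one under $q$, and $q(x)=q(x')$. So no fibre gains components, and the fibre over $u$ loses one. Repeating this construction makes all fibres connected.

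*Step 4: faithfulness.* Let $f(x)\le u\ge v$, and choose $y$ with $f(y)=v$. By openness, $x$ and $y$ lie in the closures of cells with value $u$. So segments join them to points of $f^{-1}(u)$, with all inner points in that fibre. The fibre is a connected union of cells, hence path connected. Concatenation gives the required path. ∎

**Theorem 3.2.** *A map is faithful if and only if it preserves and reflects truth under all valuations.*

*Proof.* Let $f$ be faithful, and argue by induction on the formula. The Boolean cases are immediate. Since $f$ is open, $f^{-1}$ commutes with interior, which settles $\Box$.

A path witnessing $\gamma(\phi,\psi)$ at $x$ is mapped by $f$ to a witness at $f(x)$. Conversely, let $w_0,\dots,w_k$ be a $\pm$-path witnessing it at $f(x)$. From any point over $w_i$ there is a path to a point over $w_{i+1}$ whose inner points lie over the larger of the two elements. Concatenate such paths, starting at $x$. Since $w_0\le w_1$ and $w_{k-1}\ge w_k$, all inner points of the result lie over $w_1,\dots,w_{k-1}$. So it is a witness at $x$.

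Now suppose that $f$ preserves and reflects truth. If $V(p)$ is an upset, then $p\to\Box p$ holds throughout $F$, hence throughout $X$. So $f$ is continuous. If $f(x)\le u\ge v$, put $V(p)=\{u\}$ and $V(q)=\{v\}$. Then $\gamma(p,q)$ holds at $f(x)$, hence at $x$, which gives the required path. ∎

**Proposition 3.4.** *The realisable posets describe the minimal models and the logic of $P$.*

*Proof.* (1) There are finitely many classes. Each class $C$ is a union of cells and is defined by a formula $\phi_C$ [BCG+22, Section 3]. The closure of $C'$ is defined by $\neg\Box\neg\phi_{C'}$, so a class that meets it is contained in it. Hence the quotient map is continuous. The relation is reflexive and transitive. It is antisymmetric because $C<C'$ implies $\dim C<\dim C'$.

Let the class of $x$ be below $C$, and let $C'\le C$. A segment leads from $x$ into $C$. Some point of $C$ satisfies $\gamma(\phi_C,\phi_{C'})$, so all points of $C$ do. Concatenating the two paths proves faithfulness.

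(2) One direction is (1). For the other, pull the valuation back along a faithful polyhedral map. By Theorem 3.2, the fibres are the equivalence classes. By openness, they are ordered as in $F$.

(3) The first claim follows from (1) and Theorem 3.2. For the second, take letters $p_w$ for $w\in F$. Let $\chi_F=\mathsf A\psi$, where $\psi$ says that exactly one $p_w$ holds and has the further conjuncts
$$p_w\to\Box\bigvee_{u\ge w}p_u,\qquad p_w\to\gamma(p_u,p_v)\quad(w\le u\ge v).$$
This formula says precisely that the letters are the fibres of a faithful map. ∎

**Theorem 4.3.** *Conditions (a) and (b) are equivalent.*

*Proof.* Lemma A.1 shows that (a) implies (b). Assume (b). Lemma A.5 gives a marking of index at most $n$. Lemma A.6 gives $\rho:\hat F\to F$ and a marking of index 1 with values in $\hat F$. Lemmas A.4 and A.7 then give a faithful polyhedral map $f:M\to\hat F$ with connected fibres.

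The composite $\rho f$ is faithful by Theorem 3.2. Each of its fibres is a union of at most $n$ connected sets. ∎

**Corollary 4.4.** *On a simply connected manifold, the criterion is finiteness of $G(F)$.*

*Proof.* Thin maps exist, and each has index $|G(F)|$. This gives the first two claims. The cell poset of a triangulation of $M$ is realised with connected fibres, so it is $d$-admissible and has trivial gallery group. The last claim now follows from Theorem 3.2. ∎

**Corollary 4.5.** *Criteria for other manifolds.*

*Proof.* Necessity in (1) and (2) is immediate from Theorem 4.3. Sufficiency in (2) follows from Lemmas A.5(2) and A.4 and that theorem. For (1), every homomorphism from the fundamental group of a connected 2-complex to $G(F)$ is induced by a continuous map to $F_2$. So the same argument applies.

(3) By general position [RS72, Chapter 5], a homotopy equivalence $M'\to M$ of $d$-manifolds is homotopic to a PL map with finite fibres. Composing a thin map on $M$ with it gives a thin map on $M'$ of the same index.

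(4) Let $\pi_1(M)$ be finite. Then a thin map of finite index exists exactly when $G(F)$ is finite. So $M$ and the cube realise the same posets.

Let $\pi_1(M)$ be infinite, and take for $F$ the cell poset of a triangulation of $M$. The cell map is a weak equivalence, so the composite $\pi_1(M)\to G(F)\to\pi_1(F)$ is an isomorphism. Thus $G(F)$ is infinite, and $\chi_F$ is satisfiable on $M$ but not on the cube. ∎

**Proposition 4.7.** *The group-theoretic criterion fails in dimension two and on the 3-torus.*

*Proof.* (1) Let $Y$ be the 2-skeleton of the 5-simplex, and let $F=Y^{op}$. Then $G(F)$ is trivial. Each vertex, edge and triangle of $Y$ is comparable with $15$, $6$ and $6$ other simplexes respectively.

Suppose that $F$ is realised on the square or the sphere. Consider the 1-skeleton of the barycentric subdivision of an adapted triangulation. It is a planar graph whose vertices are the cells. Contract the cells of each component of each fibre to one vertex, and discard loops and repeated edges. By faithfulness, a component over $w$ is adjacent to a component over each element comparable with $w$. We obtain a finite simple planar graph of minimum degree at least 6, contradicting Euler's formula.

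(2) Let $Y$ be the 2-skeleton of a triangulation of the 3-torus $T^3$, and let $F=Y^{op}$. Then $G(F)=\mathbb Z^3$. If $F$ were realisable, some map $T^3\to Y$ would have image of finite index in $\pi_1(Y)$. Its composite with the inclusion $Y\subseteq T^3$ would act on $\mathbb Z^3$ with non-zero determinant, and so would have non-zero degree. But a map that factors through a 2-complex has degree zero. ∎

**Theorem 5.1.** *Satisfiability on $P$ is decidable if $\dim P\le1$, and $\Sigma^0_1$-complete otherwise.*

*Proof.* (1) View $P$ as a fixed finite graph. A polyhedral model consists of truth values at its vertices and, for each edge, a finite word listing the truth values on the successive cells of a subdivision. Concatenate these data, with separators, into one word. The face order and $\pm$-path reachability are definable in monadic second-order logic over this word. Satisfiability is therefore decidable by [Büc60].

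(2) *Upper bound.* The abstract complexes PL homeomorphic to $P$ are those obtained from a fixed triangulation by stellar moves [Lic99]. Enumerate them, together with all valuations of the relevant letters, and evaluate the formula on each cell poset.

*The reduction.* Fix a finitely presented group $\Gamma_0$ with $\Sigma^0_1$-complete word problem [Rot95, Chapter 12], and put $\Gamma=\Gamma_0*\langle s\rangle$. For a word $w$ in the generators of $\Gamma_0$, the commutator $[w,s]$ is trivial if $w=1$ and has infinite order otherwise.

Choose $m$ such that the fundamental group of each component of $P$ has fewer than $m$ generators. Fix a finite connected simplicial complex $Y$, with base vertex $y_0$, whose fundamental group is the free product $\Gamma_1*\dots*\Gamma_m$ of $m$ copies of $\Gamma$. From $w$ we can compute edge loops
$$\ell_i=(y_{i,0},\dots,y_{i,k_i}),\qquad y_{i,0}=y_{i,k_i}=y_0,$$
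representing $[w,s]$ in $\Gamma_i$.

We use a letter $q$ and a letter $p_y$ for each vertex $y$ of $Y$. Let $\nu$ be the conjunction of $\bigvee_y p_y$, of all formulas $p_y\to\Box p_y$, and of $\neg\bigwedge_{y\in I}p_y$ for each non-empty set $I$ of vertices that spans no simplex. Define
$$\theta_{i,k_i+1}=q,\qquad\theta_{i,k}=p_{y_{i,k}}\land\gamma\big(p_{y_{i,k}},\;p_{y_{i,k}}\land\theta_{i,k+1}\big)\quad(0\le k\le k_i),$$
$$\phi_w=q\land\mathsf A\Big(\nu\land\big(q\to\textstyle\bigwedge_i\theta_{i,0}\big)\Big).$$

*If $w=1$, then $\phi_w$ has a polyhedral model on $P$.* Inside a triangle of $P$, choose $m$ polygonal circles that pairwise meet only at a common point $x_0$. Map the $i$-th circle piecewise linearly around $\ell_i$, sending $x_0$ to $y_0$. Since $w=1$, this map is null-homotopic. By homotopy extension and relative simplicial approximation, it extends to a PL map $g:P\to Y$.

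Interpret $q$ as $\{x_0\}$ and $p_y$ as $g^{-1}(\operatorname{st}y)$, where $\operatorname{st}y$ is the open star of $y$. This is a polyhedral model in which $\nu$ holds everywhere. The $i$-th circle, cut at the points corresponding to the midpoints of the edges of $\ell_i$, witnesses $\theta_{i,0}$ at $x_0$. So $\phi_w$ holds at $x_0$.

*If $w\ne1$, then $\phi_w$ has no model on $P$, polyhedral or not.* Suppose that it holds at a point $x_0$ of a component $P_0$. By $\nu$, the sets $U_y\subseteq P_0$ defined by the letters $p_y$ form an open cover whose nerve is contained in $Y$. A partition of unity whose $y$-th function is positive exactly on $U_y$ defines a continuous map $g:P_0\to Y$ with $g^{-1}(\operatorname{st}y)=U_y$.

Let $H$ be the image of $\pi_1(P_0,x_0)$ in $\pi_1(Y,y_0)$, where we move the base point inside $\operatorname{st}y_0$. Lift $g$ to a map $\tilde g$ into the covering of $Y$ that corresponds to $H$. The vertices over $y_0$ correspond to the right cosets of $H$. We choose the lift so that $\tilde g(x_0)$ lies in the star of the vertex $H$.

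Fix $i$. From any point of $P_0$ satisfying $q$, the formula $\theta_{i,0}$ gives a path to a point satisfying $q$. This path is a concatenation of pieces lying successively in $U_{y_{i,0}},\dots,U_{y_{i,k_i}}$. Its image under $\tilde g$ therefore runs through the stars of the successive vertices of a lift of $\ell_i$. By induction, $\tilde g(P_0)$ meets the star of the vertex $H\ell_i^{\,j}$ for every $j\ge0$.

The set $\tilde g(P_0)$ is compact, so it meets only finitely many stars. Hence two of these cosets coincide, and $H$ contains a positive power of $\ell_i$. As $w\ne1$, this power is non-trivial.

Thus $H$ meets each of $\Gamma_1,\dots,\Gamma_m$ non-trivially. By Kurosh's subgroup theorem, $H$ is a free product with at least $m$ non-trivial factors. By Grushko's theorem, it needs at least $m$ generators [LS77]. But $H$ is a quotient of $\pi_1(P_0)$, a contradiction.

The two implications prove $\Sigma^0_1$-hardness for both polyhedral and arbitrary valuations, and the set of letters does not depend on $w$. With $m=1$, they show that $\phi_w$ is satisfiable on some convex polyhedron exactly when $w=1$. In each case the set of valid formulas is $\Pi^0_1$-hard, and so is not recursively enumerable. ∎
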